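\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Sg}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pz}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\Dz}[1]{{\bf\Delta}^0_{#1}}
\newcommand{\Ana}{{\it\Sigma}^1_1}
\newcommand{\Ca}{{\it\Pi}^1_1}
\newcommand{\Bor}{{\it\Delta}^1_1}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\pot}{\mathrm{pot}_{\vec\xi}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Potential Wadge classes, level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
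\maketitle

\noindent{\bf Abstract.} Lecomte gave a test recognizing the subsets of a product of Polish spaces that fall into a given Wadge class of Borel sets when the topologies of the factors are refined. We give such a test when the new open sets of the $i$-th factor are required to be $\Sg{\xi_i}$, for arbitrary ordinals $1\leq\xi_i\leq\omega_1$. It applies to Borel maps into a better-quasi-order as well as to sets. Lecomte's theorem is the case of sets with all the $\xi_i$ equal to $\omega_1$. The case of open sets proves, for every countable $\xi$, the two conjectures of Lecomte and Zelen\'y on countable unions of $\Sg\xi$ rectangles and on $\Sg\xi$-measurable colorings.

\section{Introduction}

Our notation follows [K], and [M] for the effective notions. Given a Borel set $U\subseteq\Baire$, the continuous pre-images of $U$ in $0$-dimensional Polish spaces form a \emph{Wadge class of Borel sets} $\G$. The class of their complements is $\check\G$. Every Borel set is clopen in some finer Polish topology. This is no longer true in a product if only product topologies are allowed, and this leads to Louveau's notion of potential complexity (see [Lo2]). We study a graded form of this notion. By convention, $\Sg{\omega_1}$ is the class of Borel sets.

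\begin{defi}
(a) Let $1\leq\xi\leq\omega_1$. A \emph{$\xi$-refinement} of a Polish space $X$ is a finer $0$-dimensional Polish topology whose open sets are in $\Sg\xi(X)$.

(b) Let $1\leq d\leq\omega$, and $\vec\xi=(\xi_i)_{i\in d}$ with $1\leq\xi_i\leq\omega_1$. A sequence $(X_i)_{i\in d}$ of Polish spaces is \emph{admissible} if $X_i$ is $0$-dimensional whenever $\xi_i=1$. A subset of $\prod_{i\in d}X_i$ is $\pot(\G)$ if it is in $\G\big(\prod_{i\in d}(X_i,\sigma_i)\big)$ for some $\xi_i$-refinements $\sigma_i$ of the $X_i$.
\end{defi}

\head{Notation.} Let $S_q\subseteq\prod_{i\in d}Z_i$ and $A_q\subseteq\prod_{i\in d}X_i$, for $q$ in some index set. We write $\big((Z_i),(S_q)\big)\leq\big((X_i),(A_q)\big)$ if there are continuous maps $f_i:Z_i\to X_i$ whose product sends $S_q$ into $A_q$ for each $q$.\medskip

When all the $\xi_i$ equal $\omega_1$, we get the usual class $\mathrm{pot}(\G)$. The following is Theorem 1.3 in [L1]. It extends to products the one-dimensional results of [Lo-SR1] and [Lo-SR2].

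\begin{thm}[Lecomte]
Let $2\leq d\leq\omega$, and let $\G$ be a Wadge class of Borel sets or a class $\Dz\zeta$. There are Borel sets $\bS_0,\bS_1\subseteq(d^\omega)^d$ with the following property. Two disjoint analytic subsets $A_0,A_1$ of a product $\prod_{i\in d}X_i$ of Polish spaces cannot be separated by a $\mathrm{pot}(\G)$ set if and only if $\big((d^\omega),(\bS_0,\bS_1)\big)\leq\big((X_i),(A_0,A_1)\big)$.
\end{thm}

This says nothing about the rank of the refinements, and that rank cannot be bounded in terms of the Borel class of the sets involved (see [L-Z2]). Our main result removes this limitation.

\begin{thm}\label{sets}
Let $2\leq d\leq\omega$, and $\vec\xi=(\xi_i)_{i\in d}$ with $1\leq\xi_i\leq\omega_1$. Let $\G$ be a Wadge class of Borel sets, or the intersection of such a class with its dual class. There are disjoint Borel sets $\bS_0,\bS_1\subseteq(\Baire)^d$ such that, whenever $(X_i)_{i\in d}$ is admissible and $A_0,A_1\subseteq\prod_{i\in d}X_i$ are disjoint and analytic, exactly one of the following holds:

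(a) some $\pot(\G)$ set contains $A_0$ and is disjoint from $A_1$;

(b) $\big((\Baire),(\bS_0,\bS_1)\big)\leq\big((X_i),(A_0,A_1)\big)$.

\noindent If all the $\xi_i$ equal $\omega_1$, then $\Baire$ can be replaced with $d^\omega$.
\end{thm}

The last assertion gives back Theorem 1.2. At the countable levels, the problem has been studied for $d=2$ and $\G=\Sg1$, in connection with the $\mathbb G_0$-dichotomy of [K-S-T]. Lecomte and Zelen\'y stated two conjectures in [L-Z1].

\smallskip
\noindent- The first one asks for a least analytic relation with no $\Sg\xi$-measurable countable coloring. They proved it for $\xi\leq3$. Recently Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] obtained for every $\xi$ a weak form, in which the homomorphism need not be continuous. They also defined candidates for every $\xi$, which give a new proof for $\xi\leq3$.

\smallskip
\noindent- The second one asks for a test for separation by a countable union of $\Sg\xi\times\Sg\xi$ sets. It was proved for $\xi\leq2$ (see [L2], [L-Z1]). The rectangles $\Sg1\times\Sg\xi$ are treated in [L3].

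\smallskip
To our knowledge, the first conjecture was open for $\xi\geq4$ and the second one for $\xi\geq3$. Both follow from our results (the second one is trivial when $\xi=1$, in any Polish spaces).

\begin{cor}\label{rect}
Let $1\leq\xi_0,\xi_1<\omega_1$. There are disjoint Borel sets $\bS_0,\bS_1\subseteq(\Baire)^2$ such that, whenever $(X_0,X_1)$ is admissible and $A_0,A_1\subseteq X_0\times X_1$ are disjoint and analytic, exactly one of the following holds:

(a) $A_0$ is separable from $A_1$ by a countable union of $\Sg{\xi_0}\times\Sg{\xi_1}$ sets;

(b) $\big((\Baire),(\bS_0,\bS_1)\big)\leq\big((X_i),(A_0,A_1)\big)$.
\end{cor}

\begin{cor}\label{col}
Let $1\leq\xi<\omega_1$. There is an analytic relation $\mathbb A$ on a $0$-dimensional Polish space $\mathbb X$ such that, for each analytic relation $A$ on a Polish space $X$ ($0$-dimensional if $\xi=1$), exactly one of the following holds:

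(a) there is a $\Sg\xi$-measurable $c:X\to\omega$ with $c(x)\neq c(y)$ for all $(x,y)\in A$;

(b) there is a continuous $f:\mathbb X\to X$ with $(f\times f)[\mathbb A]\subseteq A$.
\end{cor}

Theorem \ref{sets} is the two-valued case of a result about maps, which we now state. Let $Q$ be a countable set. A \emph{class of maps} $\G$ assigns to each $0$-dimensional Polish space $X$ a set $\G(X)$ of maps from $X$ into $Q$. The $\pot(\G)$ maps are defined as in Definition 1.1.

\begin{defi}\label{desc}
The \emph{described classes} are generated by the following rules.

(a) The class containing only the empty map is described. For $q\in Q$, so is the class of maps with constant value $q$.

(b) If $\G_n$ is described for each $n\in\omega$, then so is the class of maps $\varphi:X\to Q$ for which there are pairwise disjoint open sets $(V_n)_{n\geq1}$ with $\varphi|V_n\in\G_n$ and $\varphi|(X\setminus\bigcup_{n\geq1}V_n)\in\G_0$.

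(c) If $\G$ is described and $1\leq\xi<\omega_1$, then so is the class $\G^{[\xi]}$ of maps which are in $\G(X,\sigma)$ for some $\xi$-refinement $\sigma$ of their domain $X$.
\end{defi}

We say that a map $\varphi$ \emph{avoids} a family of sets $(A_q)_{q\in Q}$ if $\varphi(x)\neq q$ whenever $x\in A_q$. A class avoids the family if one of its members, defined on the ambient space, does.

\begin{thm}\label{maps}
Let $\G$ be a described class, and $d,\vec\xi$ be as in Theorem \ref{sets}. There are pairwise disjoint Borel sets $\bS_q\subseteq(\Baire)^d$, for $q\in Q$, such that, whenever $(X_i)_{i\in d}$ is admissible and the sets $A_q\subseteq\prod_{i\in d}X_i$ are analytic, exactly one of the following holds:

(a) some $\pot(\G)$ map avoids $(A_q)$;

(b) $\big((\Baire),(\bS_q)\big)\leq\big((X_i),(A_q)\big)$.

\noindent If all the $\xi_i$ equal $\omega_1$, then $\Baire$ can be replaced with $d^\omega$.
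\end{thm}

If $Q$ is quasi-ordered, then $\varphi\leq_WC$ means that $\varphi\leq C\circ g$ pointwise for some continuous $g$.

\begin{cor}\label{bqo}
Let $Q$ be a countable better-quasi-order, $C:\Baire\to Q$ be Borel, and $d,\vec\xi$ be as above. There are pairwise disjoint Borel sets $\bS_q\subseteq(\Baire)^d$ such that, whenever $(X_i)_{i\in d}$ is admissible and $\varphi:\prod_{i\in d}X_i\to Q$ is Borel, exactly one of the following holds:

(a) $\varphi\leq_WC$ once each $X_i$ is given a suitable $\xi_i$-refinement;

(b) there are continuous $f_i:\Baire\to X_i$ with $\varphi\big((f_i(a_i))_{i\in d}\big)\not\leq q$ for all $q\in Q$ and $a\in\bS_q$.
\end{cor}

The proof rests on two ideas. First, each coordinate of our examples records, in single letters, finite pieces of the other coordinates. The reduction maps can then be built one coordinate at a time, without the acyclicity arguments of [L1]. Secondly, the class $\G$ is only handled in dimension one. It provides a Polish space of one-dimensional reductions, and we shrink $\Ana$ subsets of that space. The same construction, with $d=1$, performs the induction step for rule (c).

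Several tools are adapted from earlier work. The relations $\leq_\gamma$ of Section 3 are a freely generated form of the resolution families of [D-SR] and of the true stages of [Mo]. Lemma \ref{untag} is an untagging lemma in the style of [St]; such lemmas are used for colorings in [G-L-T-Z]. The closure operators of Section 4 come from [Lo1], and they are combined with resolution families in [L1]. The letter $*$ is the ``pass'' of [Du] and [Ki-Mo]. Making two generic objects code information jointly is an old device in forcing and in recursion theory.

Section 2 relates the described classes to the Wadge classes. In Section 3 we define the examples and prove that they are complicated. In Section 4 we construct the reduction maps. Section 5 deals with dimension one. The results above are proved in Section 6, except for the assertions about $d^\omega$, which are proved in Section 7.

\section{Refinements and described classes}

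\begin{lem}\label{ref}
Let $1\leq\xi\leq\omega_1$, and $X$ be a Polish space, $0$-dimensional if $\xi=1$.

(a) Any countably many $\Sg\xi$ subsets of $X$ are open in a common $\xi$-refinement.

(b) If $\sigma$ is a $\xi$-refinement of $X$, $Y$ is a $0$-dimensional Polish space and $f:Y\to X$ is continuous, then $f$ is continuous into $(X,\sigma)$ for some $\xi$-refinement of $Y$.
\end{lem}

\head{Proof.} (a) This is trivial if $\xi=1$, and follows from 13.1--13.5 in [K] if $\xi=\omega_1$. Otherwise, each $\Sg\xi$ set is a countable union of $\Dz\xi$ sets. By 22.18 in [K], countably many $\Dz\xi$ sets can be made clopen in a finer Polish topology contained in $\Sg\xi(X)$. We do this for the pieces of the given sets, then for the pieces of a countable basis of the topology just obtained, and so on. The union of these $\omega$ topologies generates a $\xi$-refinement, by 13.3 in [K].

(b) Identify $Y$ with the graph of $f$, which is closed in $Y\times(X,\sigma)$.\eop

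By induction and Lemma \ref{ref}.(b), a described class contains the empty map and is closed under composition on the right with continuous maps. In particular it is closed under restriction to Polish subspaces. Another immediate induction shows that a map is in a described class if its restrictions to the pieces of a countable clopen partition are. By Lemma \ref{ref}.(b) again, the $\pot(\G)$ maps are closed under composition on the right with products of continuous maps defined on $0$-dimensional Polish spaces.

\begin{thm}[Kihara--Montalb\'an]\label{KM}
Let $Q$ be a countable better-quasi-order, and $C:\Baire\to Q$ be Borel. There is a described class $\G$ such that, for each $0$-dimensional Polish space $X$ and each $\varphi:X\to Q$, we have $\varphi\leq_WC$ if and only if $\varphi\leq\psi$ pointwise for some $\psi\in\G(X)$.
\end{thm}

Let us explain how to read this in [Ki-Mo]. The classes $\Sigma_T$ of maps on $\Baire$ considered there (see also Section 2.2 in [Ki-Sa]) are generated from the constant maps by three operations: gluing along a clopen partition, gluing along an open set and its complement, and composing on the right with $\Sg{1+\omega^\alpha}$-measurable maps. By Proposition 1.9 in [Ki-Mo], $C$ is Wadge equivalent to a member of some $\Sigma_T$ to which all the members of $\Sigma_T$ reduce.

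Now every nonempty $0$-dimensional Polish space is homeomorphic to a retract of $\Baire$. So the first two operations are instances of rule (b). By the same fact and Lemma \ref{ref}.(a), the third one is rule (c). Thus $\Sigma_T=\G(\Baire)$ for a described class $\G$, and a retraction transfers the statement from $\Baire$ to $X$.

\section{Some complicated sets}

\head{Notation.} Let $\Lambda$ be a countably infinite set with a distinguished letter $*$, and $K:=\Lambda^\omega$. If $z\in K$ and $m\in\Baire$, then
$$z[m]:=*^{m(0)}\,z(0)\,*^{m(1)}\,z(1)\cdots.$$
A \emph{test} is a family $(S_q)_{q\in Q}$ of pairwise disjoint Borel subsets of $K$ such that the relation $z\in S_q$ depends only on the finite or infinite sequence obtained by erasing the stars of $z$. In a space of sequences, the distance between two points is $2^{-k}$, where $k$ is the first place where they differ, and $N_v$ is the set of points extending $v$.

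\subsection{The trees}

Fix $1\leq d\leq\omega$ and $\vec\xi$, with $\xi_0<\omega_1$ if $d=1$. We choose the following objects.

\smallskip
\noindent- A countable limit ordinal $\theta$ larger than all the countable $\xi_i$. The \emph{levels} are the elements of $\theta\cup\{\infty\}$, where $\infty$ is above all the ordinals.

\smallskip
\noindent- A map $\ell_i$ on $\omega$, for each $i\in d$. If $\xi_i=\omega_1$, then $\ell_i$ has constant value $\infty$. Otherwise $\ell_i:\omega\to\xi_i$ is non-decreasing, and each $\beta<\xi_i$ satisfies $\beta\leq\ell_i(k)$ for large $k$. If $t$ is a finite sequence, then $\ell_i(t):=\ell_i(|t|)$.

\smallskip
\noindent- A map $\iota:\omega\to d$ taking each value infinitely often, with $\iota(k+1)\neq\iota(k)$ for all $k$ if $d\geq2$.

\smallskip
The coordinates will move in turn, in the order given by $\iota$. The moving coordinate first records the whole current position, and then extends itself further.

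\begin{defi}\label{nodes}
We generate simultaneously finite sequences called \emph{$i$-nodes} and \emph{positions}. Each position $p$ comes with an $i$-node $s_i(p)$ for each $i\in d$. Each level $\gamma$ comes with a partial map $u\mapsto u^\gamma$ on the nonempty $i$-nodes. We write $r\leq_\gamma u$ if $r$ is obtained from $u$ by finitely many (possibly zero) applications of this map, and $\preceq$ for $\leq_\infty$.

(a) The empty sequence is an $i$-node for each $i$. It is also a position, and $s_i(\emptyset):=\emptyset$.

(b) If $v$ is an $i$-node, $\beta<\theta$ and $s\leq_{\beta+1}v$, then $u:=v\cat(s,\beta)$ is an $i$-node. Its last letter is called a \emph{return}. We set $u^\gamma:=v$ if $\gamma\leq\beta$, and $u^\gamma:=s$ otherwise.

(c) If $p$ is a position and $i=\iota(|p|)$, then $\hat p:=s_i(p)\cat p$ is an $i$-node, in which $p$ counts as one letter, different from the returns. We set $\hat p^{\,\gamma}:=s_i(p)$ if $\gamma\leq\ell_i(s_i(p))$. Otherwise $\hat p^{\,\gamma}$ is undefined.

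(d) If $p$ is a position, $i=\iota(|p|)$, $t$ is an $i$-node with $\hat p\preceq t$, and $\lambda\in\Lambda$, then $p':=p\cat(t,\lambda)$ is a position. We set $s_i(p'):=t$, and $s_j(p'):=s_j(p)$ if $j\neq i$.
\end{defi}

There are countably many nodes and positions. The \emph{trivial returns} $(v,\beta)$ are always allowed after $v$, and $v\preceq v\cat(v,\beta)$. So the $i$-nodes form a pruned tree. Let $Z_i$ be the space of its infinite branches.

A \emph{play} is an infinite sequence $\pi=((t_k,\lambda_k))_{k\in\omega}$ whose finite initial segments are positions. The plays form a Polish space $\mathcal P$. We set
$$z(\pi):=(\lambda_k)_{k\in\omega},\qquad a_i(\pi):=\bigcup_ks_i(\pi|k),\qquad a(\pi):=(a_i(\pi))_{i\in d}.$$
The maps $z:\mathcal P\to K$ and $a:\mathcal P\to\prod_{i\in d}Z_i$ are continuous.

\begin{lem}\label{rel}
(a) The relation $\leq_0$ is $\subseteq$. If $\gamma'\leq\gamma$ and $r\leq_\gamma u$, then $r\leq_{\gamma'}u$.

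(b) If $\gamma<\theta$ is a limit ordinal and $r\leq_{\gamma'}u$ for all $\gamma'<\gamma$, then $r\leq_\gamma u$.

(c) If $\gamma<\theta$, $r\subseteq t\leq_\gamma u$ and $r\leq_{\gamma+1}u$, then $r\leq_{\gamma+1}t$.
\end{lem}

\head{Proof.} (a) The first assertion is clear. For the second one we argue by induction on $|u|$, and it is enough to see that $u^\gamma\leq_{\gamma'}u$ when $u^\gamma$ is defined. If $u^{\gamma'}\neq u^\gamma$, then $u=v\cat(s,\beta)$ with $\gamma'\leq\beta<\gamma$. So $u^{\gamma'}=v$ and $u^\gamma=s\leq_{\beta+1}v$, and the induction assumption gives $s\leq_{\gamma'}v$.

(b) If $\gamma'<\gamma$ is large enough, then the partial maps of levels $\gamma'$ and $\gamma$ coincide on the finitely many initial segments of $u$.

(c) We argue by induction on $|u|$, and may assume that $t\neq u$. Then $t\leq_\gamma u^\gamma$ and $r\leq_{\gamma+1}u^{\gamma+1}$. Moreover $u^{\gamma+1}\leq_{\gamma+1}u^\gamma$. Indeed, these two nodes are equal unless $u=v\cat(s,\gamma)$, and then $s\leq_{\gamma+1}v$. So the induction assumption applies to $u^\gamma$.\eop

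\begin{lem}\label{inj}
The map $a$ is one-to-one.
\end{lem}

\head{Proof.} Assume first that $d\geq2$, and let $j:=\iota(k+1)$. As $j\neq\iota(k)$, the position $\pi|(k+1)$ is the letter of $a_j(\pi)$ following $s_j(\pi|k)$. So $a(\pi)$ determines $\pi$, by induction on $k$.

\pt Assume now that $d=1$ and $a(\pi)=a(\pi')$. We drop the index $i$. Let $\gamma<\theta$, and let $\mathcal C,\mathcal C'$ be infinite $\leq_\gamma$-chains of initial segments of $a(\pi)$. We claim that $r\leq_\gamma r'$ whenever $r\in\mathcal C$, $r'\in\mathcal C'$ and $r\subseteq r'$.

We argue by induction on $\gamma$. The zero and limit cases come from Lemma \ref{rel}.(a) and (b). At a level $\gamma+1$, pick $u\in\mathcal C$ extending $r'$. Then $r'\leq_\gamma u$ by the induction assumption, and $r\leq_{\gamma+1}u$. So Lemma \ref{rel}.(c) applies, and the claim is proved.

\pt Set $r_k:=s(\pi|k)$ and $u_k:=\widehat{\pi|k}$, so that $r_k\leq_{\ell(r_k)}u_k\preceq r_{k+1}$. Define $r'_k,u'_k$ similarly from $\pi'$. Fix $k$, let $\gamma:=\ell(r_k)$, and choose $n$ with $r'_n\subseteq r_k\subsetneq r'_{n+1}$. Then $u'_n\subseteq u_k\subseteq r'_{n+1}$.

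As $\ell$ is non-decreasing, $\{u_j\mid j\geq k\}$ and $\{r'_j\mid j>n\}$ are $\leq_\gamma$-chains. So $u_k\leq_\gamma r'_{n+1}$, by the claim. As $u'_n\preceq r'_{n+1}$, Lemma \ref{rel}.(c) gives $u'_n\leq_{\gamma+1}u_k$. But $u_k^{\gamma+1}$ is undefined, so $u'_n=u_k$. Comparing the last letters, we get $\pi|k=\pi'|n$. As $k$ is arbitrary, $\pi=\pi'$.\eop

\head{Notation.} If $(S_q)$ is a test, then we set
$$\bS_q:=\{a(\pi)\mid\pi\in\mathcal P\wedge z(\pi)\in S_q\}\subseteq\prod_{i\in d}Z_i.$$
These sets are pairwise disjoint and Borel, by Lemma \ref{inj} and the Lusin--Souslin theorem.

\subsection{Genericity}

Fix $i\in d$. For an $i$-node $t$, consider the Polish space of strictly increasing $\preceq$-chains $(t_k)_{k\in\omega}$ with $t_0=t$. We say that $t$ \emph{forces} a Borel set $B\subseteq Z_i$ if $\bigcup_kt_k\in B$ for comeager many such chains. The basic open set given by $(t_0,\dots,t_k)$ is a copy of the space attached to $t_k$. So the Baire category theorem and the Baire property give the following facts.

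\smallskip
\noindent- If $t$ forces $B$, then so does each $t'\succeq t$. No node forces two disjoint sets.

\noindent- If $t$ does not force $B$, then some $t'\succeq t$ forces $\neg B$.

\noindent- If $t$ forces a countable union of Borel sets, then some $t'\succeq t$ forces one of them.

\noindent- The node $t$ forces $N_v$ exactly when $v\subseteq t$, since at least two trivial returns can follow any node.

\smallskip
We say that $B$ has \emph{rank} $0$ if it is of the form $N_v$, and rank $\beta\geq1$ if it is $\Pz\beta$. If $B$ has rank $\beta\geq1$, then $\neg B$ is a countable union of sets of rank less than $\beta$. It follows that we can also write $B=\bigcap_n\bigcup_mB_{n,m}$, where the $B_{n,m}$ have rank less than $\beta$.

\begin{lem}\label{untag}
Let $\beta$ be a level, $r\leq_\beta u$, and $B$ be of rank at most $\beta$. If $r$ forces $B$, then so does $u$.
\end{lem}

\head{Proof.} This is clear if $\beta\in\{0,\infty\}$. For the other levels we argue by induction, and may assume that $B$ has rank $\beta$. If $u$ does not force $B$, then some $v\succeq u$ forces a set $B'\subseteq\neg B$ of rank $\beta'<\beta$. As $r\leq_\beta v$, the sequence $v':=v\cat(r,\beta')$ is a node. It forces $B$ since $r\preceq v'$. It forces $B'$ since $v\leq_{\beta'}v'$, by the induction assumption. This is absurd.\eop

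\begin{thm}\label{gen}
Let $\sigma_i$ be a $\xi_i$-refinement of $Z_i$, for $i\in d$. There is $\rho:K\to\mathcal P$ such that $z\circ\rho$ is the identity and $a\circ\rho$ is continuous into $\prod_{i\in d}(Z_i,\sigma_i)$.
\end{thm}

\head{Proof.} Fix a countable clopen basis of $\sigma_i$. For each $O$ in it, fix a countable cover of $Z_i$ by sets of rank less than $\xi_i$, each contained in $O$ or in $\neg O$. Let $\mathcal B_i$ be a countable family of sets with specified ranks, containing the members of these covers, and containing chosen sets $B_{n,m}$ as above for each $B\in\mathcal B_i$ of positive rank.

We say that $t$ \emph{secures} $B\in\mathcal B_i$ if $t$ forces $B$ and the rank of $B$ is at most $\ell_i(t)$. This property passes to the $\preceq$-extensions of $t$. By Lemma \ref{untag}, it also passes from $s_i(p)$ to $\hat p$ when $\iota(|p|)=i$.

\pt The \emph{$i$-tasks} are the basic sets $O$, and the pairs $(B,n)$ with $B\in\mathcal B_i$ of positive rank and $n\in\omega$. We assign an $\iota(k)$-task to each integer $k$, in such a way that each task occurs infinitely often. For each position $p$ we choose $t(p)\succeq\hat p$ according to the task assigned to $|p|$.

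\smallskip
\noindent- If the task is $O$, then $t(p)$ secures a member of the cover associated with $O$. To find it, we first force such a member and then add enough trivial returns.

\noindent- If the task is $(B,n)$ and $\hat p$ secures $B$, then $t(p)$ secures some $B_{n,m}$.

\noindent- Otherwise, $t(p):=\hat p$.

\smallskip
For $y\in K$, we define $\pi=\rho(y)$ by $\pi(k):=(t(\pi|k),y(k))$. Thus $z(\pi)=y$, and $\pi|k$ depends only on $y|k$.

\pt If some $s_i(\pi|k)$ secures $B$, then so do all the later ones. We claim that $a_i(\pi)\in B$ in this case. This is clear for rank $0$. For a positive rank, each task $(B,n)$ is treated later on, so that some $B_{n,m}$ gets secured, and we conclude by induction on the rank.

Consequently, if the $i$-task $O$ is assigned to $k$, then the relation $a_i(\rho(y))\in O$ depends only on $y|k$. This proves the continuity.\eop

\begin{cor}\label{hard}
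Let $\G$ be a described class which does not avoid the test $(S_q)$. Then no $\pot(\G)$ map on $\prod_{i\in d}Z_i$ avoids $(\bS_q)$.
\end{cor}

\head{Proof.} If $\varphi\in\G\big(\prod_{i\in d}(Z_i,\sigma_i)\big)$ avoids $(\bS_q)$, then $\varphi\circ a\circ\rho\in\G(K)$ avoids $(S_q)$.\eop

\section{The construction of the reduction maps}

We keep the notation of Section 3. Let $(X_i)_{i\in d}$ be admissible, $E$ be a Polish space, and $\Phi=(\Phi_i)_{i\in d}:E\times K\to\prod_{i\in d}X_i$ be continuous. We say that $\Phi$ is \emph{rich} if, for any $\xi_i$-refinements $\sigma_i$ of the $X_i$, there is $e\in E$ such that $\Phi(e,\cdot)$ is continuous into $\prod_{i\in d}(X_i,\sigma_i)$. From now on, all the metrics are compatible and bounded by $1$.

\begin{thm}\label{red}
Assume that $\Phi$ is rich, and fix complete metrics on $E$ and on the $X_i$. There are $1$-Lipschitz maps $f_i:Z_i\to X_i$, $e:\mathcal P\to E$ and $m:\mathcal P\to\Baire$ such that, for each play $\pi$ and each $i\in d$,
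$$f_i(a_i(\pi))=\Phi_i\big(e(\pi),z(\pi)[m(\pi)]\big).$$
\end{thm}

\subsection{Effective tools}

We relativize to a real in which the metric spaces $X_i$ (uniformly in $i$) and $E$ are recursively presented, and in which $\Phi$, $\theta$ and $\vec\xi$ have recursive codes. We use two results of Louveau (Theorems A and B and Proposition 1.4 in [Lo1]).

\smallskip
\noindent(I) Let $1\leq\beta<\theta$. If $H\in\Ana\cap\Pz\beta$ is disjoint from $N\in\Ana$, then some $\Bor\cap\Pz\beta$ set contains $H$ and is disjoint from $N$.

\smallskip
\noindent(II) The $\Bor$ subsets of the $X_i$ can be coded by a $\Ca$ set of integers, on which membership in the coded set has both a $\Ana$ and a $\Ca$ definition. The relation ``$n$ codes a $\Pz\beta$ subset of $X_i$'' is $\Ca$ in $(n,\beta,i)$, for $1\leq\beta<\theta$.

\head{Notation.} Let $U\subseteq X_i$ be $\Ana$. We set $\cl_0(U):=X_i$ and $\cl_\infty(U):=U$. If $1\leq\beta<\theta$, then $\cl_\beta(U)$ is the intersection of the $\Bor\cap\Pz\beta$ sets containing $U$. This set is $\Pz\beta$, and it is $\Ana$ by (II). Each $\cl_\beta$ is monotone and idempotent, and $\cl_\beta(U)$ decreases as $\beta$ increases.

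We call a $\Ana$ set $H\subseteq X_i$ \emph{simple} if $H=X_i$, or $\xi_i=\omega_1$, or $H\in\Pz\beta$ for some $1\leq\beta<\xi_i$. Let $\mathcal D_i$ be the countable family of simple $\Bor$ subsets of $X_i$. By (I) or by the usual separation theorem, a simple set is separable from any disjoint $\Ana$ set by a member of $\mathcal D_i$.

Let $K_0$ be the countable set of points of $K$ which are eventually equal to $*$. Let $E^*$ be the set of $e\in E$ such that, for all $i\in d$ and $D\in\mathcal D_i$, the set $\{y\in K_0\mid\Phi_i(e,y)\in D\}$ is open in $K_0$. By (II), $E^*$ is $\Ana$. The members of $\mathcal D_i$ are $\Sg{\xi_i}$, so $E^*$ is nonempty by Lemma \ref{ref}.(a) and the richness of $\Phi$.

The separation argument in the next proof is that of Lemma 2.2 in [L-Z1].

\begin{lem}\label{move}
Let $V\subseteq E^*$ be $\Ana$, $w\in\Lambda^{<\omega}$, $\lambda\in\Lambda$, and $J\subseteq d$ be finite. For $j\in J$, let $O_j\subseteq X_j$ be ${\it\Sigma}^0_1$ and $H_j\subseteq X_j$ be simple. Assume that some $e\in V$ satisfies $\Phi_j(e,w*^\omega)\in O_j\cap H_j$ for all $j\in J$. Then there are $e'\in V$ and $m\in\omega$ with $\Phi_j(e',w*^m\lambda*^\omega)\in O_j\cap H_j$ for all $j\in J$.
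\end{lem}

\head{Proof.} Set $y_m:=w*^m\lambda*^\omega$, and consider the $\Ana$ set
$$N:=\big\{(\Phi_j(e',y_m))_{j\in J}\mid e'\in V\wedge m\in\omega\big\}\cap\prod_{j\in J}O_j.$$
Suppose that $N$ is disjoint from $\prod_{j\in J}H_j$. For $j\in J$, the set $H_j$ is then disjoint from the $\Ana$ set $\{x_j\mid x\in N\wedge\forall k\in J\setminus\{j\}\ x_k\in H_k\}$. So we can enlarge $H_j$ to a member of $\mathcal D_j$ and keep the product disjoint from $N$. Doing this for each $j$ in turn, we get $D_j\in\mathcal D_j$ containing $H_j$ with $N\cap\prod_{j\in J}D_j=\emptyset$.

But $y_m$ tends to $w*^\omega$ in $K_0$, and $e\in E^*$. So for large $m$ we have $\Phi_j(e,y_m)\in O_j\cap D_j$ for all $j\in J$, which is absurd.\eop

\subsection{Proof of Theorem \ref{red}}

For each $i$-node $t$ we construct a ${\it\Sigma}^0_1$ set $O_t\subseteq X_i$ and a nonempty $\Ana$ set $U_t\subseteq X_i$ (we leave the index $i$ implicit). We then put
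$$W_t:=O_t\cap\cl_{\ell_i(t)}(U_t).$$
For each position $p$ we construct a nonempty $\Ana$ set $V_p\subseteq E^*$ and a word $w_p\in\Lambda^{<\omega}$. The following conditions will hold.

\smallskip
\noindent(1) $U_t\subseteq O_t$, $\mathrm{diam}(O_t)\leq2^{-|t|}$, and $O_t\subseteq O_r$ if $r\subseteq t$.

\noindent(2) $U_t\subseteq\cl_\gamma(U_r)$ if $r\leq_\gamma t$.

\noindent(3) $\mathrm{diam}(V_p)\leq2^{-|p|}$. If $p'=p\cat(t,\lambda)$, then $V_{p'}\subseteq V_p$ and $w_{p'}=w_p*^m\lambda$ for some $m$.

\noindent(4) $\Phi_j(e,w_p*^\omega)\in W_{s_j(p)}$ for all $e\in V_p$ and $j\in d$.

\noindent(5) $U_{\hat p}\subseteq\{\Phi_i(e,w_p*^\omega)\mid e\in V_p\}$, where $i=\iota(|p|)$.

\pt Assume that this is done. For $b\in Z_i$, let $f_i(b)$ be the unique point of $\bigcap_n\overline{O_{b|n}}$. For a play $\pi$, let $e(\pi)$ be the unique point of $\bigcap_k\overline{V_{\pi|k}}$. Let $m(\pi)(k)$ be the integer used in (3) to pass from $\pi|k$ to $\pi|(k+1)$. These maps are $1$-Lipschitz.

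Pick $e_k\in V_{\pi|k}$. Then $(e_k,w_{\pi|k}*^\omega)$ tends to $\big(e(\pi),z(\pi)[m(\pi)]\big)$. By (4), its image under $\Phi_i$ is in $O_{s_i(\pi|k)}$, and so tends to $f_i(a_i(\pi))$. The required equality follows from the continuity of $\Phi$.

\pt We now perform the construction, in the order in which Definition \ref{nodes} generates the nodes and the positions. We start with $O_\emptyset=U_\emptyset:=X_i$, $V_\emptyset:=E^*$ and $w_\emptyset:=\emptyset$.

For a nonempty $i$-node $u=v\cat x$, we will find a nonempty $\Ana$ set $Y\subseteq O_v$ such that $Y\subseteq\cl_\gamma(U_{u^\gamma})$ whenever $u^\gamma$ is defined. We then choose a basic ball $B$ of diameter at most $2^{-|u|}$ meeting $Y$, and set $O_u:=O_v\cap B$ and $U_u:=Y\cap B$. This gives (1). It also gives (2), since $\cl_\gamma$ is monotone and idempotent.

\head{Case 1.} $u=v\cat(s,\beta)$.

We set $Y:=U_s\cap O_v\cap\cl_\beta(U_v)$, and only have to check that $Y\neq\emptyset$. Otherwise there is a $\Bor$ set $D\supseteq\cl_\beta(U_v)$ disjoint from $U_s\cap O_v$, with $D=X_i$ if $\beta=0$, and $D\in\Pz\beta$ if $\beta\geq1$, by (I). Then $\neg(D\cap O_v)$ is a $\Bor\cap\Pz{\beta+1}$ set containing $U_s$. So it contains $\cl_{\beta+1}(U_s)$, which contains $U_v$ since $s\leq_{\beta+1}v$. This is absurd, because $\emptyset\neq U_v\subseteq D\cap O_v$.

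\head{Case 2.} $u=\hat p$, so that $v=s_i(p)$.

We set $Y:=\{\Phi_i(e,w_p*^\omega)\mid e\in V_p\}$. By (4), $Y\subseteq W_v$, which is what we need. Condition (5) holds too.

\head{Case 3.} The object is a position $p'=p\cat(t,\lambda)$.

Let $i:=\iota(|p|)$. As $\hat p\preceq t$, we have $U_t\subseteq U_{\hat p}$. By (5), there is $e\in V_p$ with $\Phi_i(e,w_p*^\omega)\in U_t\subseteq W_t$. With (4), this shows that $\Phi_j(e,w_p*^\omega)\in W_{s_j(p')}$ for all $j\in d$.

The set $J:=\{j\in d\mid s_j(p')\neq\emptyset\}$ is finite, and $W_{s_j(p')}=X_j$ if $j\notin J$. Each $W_{s_j(p')}$ is the intersection of a ${\it\Sigma}^0_1$ set and a simple set. So Lemma \ref{move} gives $m$ for which the $\Ana$ set
$$\{e'\in V_p\mid\forall j\in J\ \ \Phi_j(e',w_p*^m\lambda*^\omega)\in W_{s_j(p')}\}$$
is nonempty. We let $V_{p'}$ be a nonempty intersection of this set with a small enough basic ball, and set $w_{p'}:=w_p*^m\lambda$.\eop

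\section{The tests in dimension one}

\begin{defi}\label{good}
A test $(S_q)$ is \emph{good} for a described class $\G$ if $\G$ does not avoid $(S_q)$ and the following holds. For each Polish space $X$ and each family $(A_q)$ of analytic subsets of $X$, there are a Polish space $E$ and a continuous map $\Phi:E\times K\to X$ such that:

(a) $\Phi[E\times S_q]\subseteq A_q$ for each $q\in Q$;

(b) if $X'$ is a $0$-dimensional Polish space, $g:X'\to X$ is continuous and $\G$ does not avoid $(g^{-1}(A_q))$, then $\Phi(e,\cdot)=g\circ F$ for some $e\in E$ and some continuous $F:K\to X'$.
\end{defi}

The point is that a single $\Phi$ works for all the maps $g$. The goal of this section is the following result.

\begin{thm}\label{exist}
Every described class has a good test.
\end{thm}

We need two lemmas, which exploit the letter $*$.

\begin{lem}\label{lip}
For a good test, $E$ and $\Phi$ can be chosen so that, in (b), $F$ can be taken $1$-Lipschitz for any prescribed metric on $X'$.
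\end{lem}

\head{Proof.} For $\delta:\Lambda^{<\omega}\to\omega$ and $y\in K$, set $y^\delta:=y[(\delta(y|k))_{k\in\omega}]$. For a finite word $w$, define $w^\delta$ in the same way. We replace $E$ with the product of $E$ and the space of these maps $\delta$, and $\Phi$ with $((e,\delta),y)\mapsto\Phi(e,y^\delta)$. Condition (a) is preserved since $(S_q)$ is a test.

Given $F$, we choose $\delta(w)$ by induction on $|w|$, so large that the image under $F$ of the basic clopen set determined by $w^\delta*^{\delta(w)}$ has diameter at most $2^{-|w|}$. This is possible since $F$ is continuous at $w^\delta*^\omega$. Then $y\mapsto F(y^\delta)$ is $1$-Lipschitz.\eop

\head{Notation.} Consider the objects of Section 3 for $d=1$ and $\xi_0=\xi<\omega_1$, without the index $i$. Every $a(\pi)$ extends the node $o:=\hat\emptyset$, which has length one. Let $\Lambda'$ consist of a star and of all the letters occurring in nodes, and let $K':=(\Lambda')^\omega$. For $y\in K'$, let $y^\circ$ be obtained by erasing the stars of $o\cat y$.

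\begin{lem}\label{delay}
There is a continuous map $\kappa:K'\to Z$ with the following property. If $y^\circ=a(\pi)$ for a play $\pi$, then $\kappa(y)=a(\pi')$ for some play $\pi'$ with $z(\pi')=z(\pi)$.
\end{lem}

\head{Proof.} We replace the stars with trivial returns, and update the other letters accordingly. More precisely, for each finite word $y$ on $\Lambda'$ we define nodes $y^\flat$ and $\kappa(y)$. Both are $o$ if $y$ is empty. For $o\subseteq r\subseteq y^\flat$, we put $r':=\kappa(y_r)$, where $y_r$ is the longest initial segment of $y$ with $y_r^\flat=r$. We also put $\emptyset':=\emptyset$. Let $x\in\Lambda'$.

\smallskip
\noindent- If $y^\flat\cat x$ is not a node (for example if $x$ is the star), then we set $(y\cat x)^\flat:=y^\flat$ and $\kappa(y\cat x):=\kappa(y)\cat(\kappa(y),0)$.

\smallskip
\noindent- Otherwise we set $(y\cat x)^\flat:=y^\flat\cat x$ and $\kappa(y\cat x):=\kappa(y)\cat x'$. Here $x':=(s',\beta)$ if $x=(s,\beta)$, and $x':=((t'_j,\lambda_j))_{j<k}$ if $x$ is the position $((t_j,\lambda_j))_{j<k}$. This makes sense since $s$ and the $t_j$ are initial segments of $y^\flat$.

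\smallskip
Note that $r'$ no longer changes once $y^\flat$ is longer than $r$, and that $(r\cat x)'$ is $r'\cat x'$ followed by trivial returns.

\pt We check by induction on $|y|$ that $\kappa(y)$ is a node, and that $r\leq_\gamma t\subseteq y^\flat$ implies $r'\leq_\gamma t'$. As $|r'|\geq|r|$ and $\ell$ is non-decreasing, we have $(r'\cat x')^\gamma=((r\cat x)^\gamma)'$ whenever $(r\cat x)^\gamma$ is defined. So the second assertion is preserved when a letter is added.

It remains to see that, in the second case, $x'$ is allowed after $\kappa(y)=(y^\flat)'$. If $x=(s,\beta)$, then $s\leq_{\beta+1}y^\flat$ gives $s'\leq_{\beta+1}\kappa(y)$. If $x$ is a position as above, then $\widehat{x|j}\preceq t_j$ gives
$$\widehat{x'|j}\preceq\big(\widehat{x|j}\big)'\preceq t'_j$$
for each $j<k$. So $x'$ is a position, and $s(x')=\kappa(y)$.

\pt For $y\in K'$ we set $\kappa(y):=\bigcup_n\kappa(y|n)$. If $y^\circ=a(\pi)$ and $\pi=((t_j,\lambda_j))_{j\in\omega}$, then $\pi':=((t'_j,\lambda_j))_{j\in\omega}$ is as required.\eop

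\head{Proof of Theorem \ref{exist}.} We follow the rules of Definition \ref{desc}. The choice of the countably infinite alphabet is irrelevant, so we may identify the alphabets of the tests already constructed.

\head{Case 1.} Rule (a).

For the class containing only the empty map, we take $S_q:=\emptyset$ for all $q$, $E:=X$ and $\Phi(e,y):=e$. For the constant maps with value $q$, we take $S_q:=K$ and the other sets empty. We then choose a Polish space $E$ and a continuous surjection $h:E\to A_q$, and set $\Phi(e,y):=h(e)$. In both cases a constant map $F$ witnesses (b).

\head{Case 2.} Rule (b).

Let $\G$ be obtained from $(\G_n)_{n\in\omega}$, and let $(S^n_q)_q$ be good for $\G_n$. We add new letters $b_n$, for $n\geq1$, to $\Lambda$. A point of the new space which is not in $K$ can be written uniquely as $y=w\,b_n\,y'$ with $w\in\Lambda^{<\omega}$. Let $y''\in K$ be obtained from $y'$ by changing the new letters into stars. We let $S_q$ consist of $S^0_q$ and of the points $y=w\,b_n\,y'$ with $y''\in S^n_q$. This defines a test.

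\pt Suppose that $\varphi\in\G$ avoids $(S_q)$, with witnesses $V_n$. If some $V_n$ meets $K$, then it contains $w\,b_nK$ for some $w\in\Lambda^{<\omega}$, so that $\G_n$ avoids $(S^n_q)$. Otherwise $\varphi|K\in\G_0$ avoids $(S^0_q)$. Both are impossible.

\pt Given $X$ and $(A_q)$, let $\Phi^n:E_n\times K\to X$ be associated with $\G_n$, and fix a metric on $X$. Let $E$ be the set of families $e=(e_0,(e_{w,n})_{w\in\Lambda^{<\omega},n\geq1})$, with $e_0\in E_0$ and $e_{w,n}\in E_n$, such that
$$\mathrm{dist}\big(\Phi^n(e_{w,n},y),\Phi^0(e_0,w*^\omega)\big)\leq2^{-|w|}\quad\mbox{for all }w,n\mbox{ and all }y\in K.$$
This is a closed subset of a countable product of Polish spaces. We set $\Phi(e,y):=\Phi^0(e_0,y)$ if $y\in K$, and $\Phi(e,w\,b_n\,y'):=\Phi^n(e_{w,n},y'')$. The displayed inequality makes $\Phi$ continuous, and (a) is clear.

\pt Let $g:X'\to X$ be as in (b), and $A'_q:=g^{-1}(A_q)$. Let $V$ be the union of the clopen subsets of $X'$ on which some $\G_n$ with $n\geq1$ avoids $(A'_q)$. Then $V$ is a countable disjoint union of such clopen sets. Grouping them, we split $V$ into open sets $V_n$ such that $\G_n$ avoids $(A'_q)$ on $V_n$. Hence $\G_0$ does not avoid $(A'_q)$ on $X'\setminus V$. This gives $e_0\in E_0$ and a continuous map $F^0:K\to X'\setminus V$ with $\Phi^0(e_0,\cdot)=g\circ F^0$.

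Fix a metric on $X'$. For each $w$, choose a clopen neighborhood $N$ of $F^0(w*^\omega)$ such that $N$ and $g[N]$ have diameter at most $2^{-|w|}$. As $N\not\subseteq V$, no $\G_n$ with $n\geq1$ avoids $(A'_q)$ on $N$. This gives $e_{w,n}\in E_n$ and continuous maps $F^{w,n}:K\to N$ with $\Phi^n(e_{w,n},\cdot)=g\circ F^{w,n}$. The resulting family $e$ is in $E$. The map $F$ equal to $F^0$ on $K$, and sending $w\,b_n\,y'$ to $F^{w,n}(y'')$, is continuous. It satisfies $\Phi(e,\cdot)=g\circ F$.

\head{Case 3.} Rule (c).

Let $(S_q)$ be good for $\G$, and let $\bS_q\subseteq Z$ be the associated sets for $d=1$ and $\xi_0=\xi$. We set
$$S'_q:=\{y\in K'\mid y^\circ\in\bS_q\}.$$
This is a test. Deleting the first letter is a continuous map from $Z$ into $K'$ which sends $\bS_q$ into $S'_q$. So $\G^{[\xi]}$ does not avoid $(S'_q)$, by Corollary \ref{hard}.

\pt If $M$ is a separable metric space and $M'$ is a complete separable metric space, let $\Lip(M,M')$ be the space of $1$-Lipschitz maps from $M$ into $M'$, with the topology of pointwise convergence. It is Polish, and evaluation is jointly continuous.

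Given $X$ and $(A_q)$, let $\Phi:E\times K\to X$ be associated with $\G$ as in Lemma \ref{lip}. Fix complete metrics on $X$ and $E$. Let $E^\sharp$ be the closed set of triples
$$(f,e,m)\in\Lip(Z,X)\times\Lip(\mathcal P,E)\times\Lip(\mathcal P,\Baire)$$
such that $f(a(\pi))=\Phi(e(\pi),z(\pi)[m(\pi)])$ for every play $\pi$. We define a continuous map $\Phi^\sharp:E^\sharp\times K'\to X$ by
$$\Phi^\sharp((f,e,m),y):=f(\kappa(y)).$$
If $y\in S'_q$, then $\kappa(y)=a(\pi')$ for a play with $z(\pi')\in S_q$, by Lemma \ref{delay}. Then $z(\pi')[m(\pi')]\in S_q$, so that $f(\kappa(y))\in A_q$. This is (a).

\pt Assume now that $g:X'\to X$ is as in (b) for the class $\G^{[\xi]}$. Choose a complete metric on $X'$ making $g$ $1$-Lipschitz. Consider the Polish space
$$E':=\{(e,F)\in E\times\Lip(K,X')\mid\Phi(e,\cdot)=g\circ F\},$$
with a complete metric making the projection $\mathrm{pr}:E'\to E$ $1$-Lipschitz. Set $\Phi'((e,F),y):=F(y)$.

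The map $\Phi':E'\times K\to X'$ is rich. Indeed, let $\sigma$ be a $\xi$-refinement of $X'$. Then $\G$ does not avoid $(g^{-1}(A_q))$ on $(X',\sigma)$. Lemma \ref{lip}, applied to a metric for $\sigma$ dominating the metric of $X'$, gives $(e,F)\in E'$ with $F$ continuous into $(X',\sigma)$.

So Theorem \ref{red} applies to $\Phi'$, and gives $f':Z\to X'$, $e':\mathcal P\to E'$ and $m$. Then $(g\circ f',\mathrm{pr}\circ e',m)\in E^\sharp$, and the corresponding section of $\Phi^\sharp$ is $g\circ(f'\circ\kappa)$. This is (b).\eop

\section{The proof of the main results}

\head{Proof of Theorem \ref{maps}, except for the last assertion.} Let $(S_q)$ be a good test for $\G$, and let $\bS_q\subseteq\prod_{i\in d}Z_i$ be the associated sets. Each $Z_i$ can be identified with a closed subset, hence a retract, of $\Baire$. So it is enough to prove the result with $Z_i$ in place of $\Baire$.

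If (a) and (b) both hold, then by composition some $\pot(\G)$ map avoids $(\bS_q)$. This contradicts Corollary \ref{hard}.

Assume that (a) fails. Definition \ref{good}, applied to $X:=\prod_{i\in d}X_i$, gives $\Phi:E\times K\to X$. If the $\sigma_i$ are $\xi_i$-refinements, then condition (b) of that definition applies to the identity map from $\prod_{i\in d}(X_i,\sigma_i)$ onto $X$. Thus $\Phi$ is rich, and Theorem \ref{red} gives maps $f_i$. If $z(\pi)\in S_q$, then $z(\pi)[m(\pi)]\in S_q$, so that $(f_i(a_i(\pi)))_{i\in d}\in A_q$. So (b) holds.\eop

\head{Remark.} The maps $f_i:Z_i\to X_i$ just obtained are $1$-Lipschitz for any prescribed complete metrics on the $X_i$.

\head{Proof of Theorem \ref{sets}.} Let $Q:=\{0,1,2\}$, ordered by equality. This is a better-quasi-order. If $\G$ is the Wadge class of $U\subseteq\Baire$, let $C$ be the characteristic function of $U$. If $\G$ is the intersection of the Wadge class of $U$ with its dual class, define $C$ on $\Baire\times\Baire$, identified with $\Baire$, by
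$$C(x,y):=\left\{\begin{array}{ll}1&\mbox{if }x\in U\mbox{ and }y\notin U,\\0&\mbox{if }x\notin U\mbox{ and }y\in U,\\2&\mbox{otherwise.}\end{array}\right.$$
In both cases, the maps $\varphi\leq_WC$ omitting the value $2$ are exactly the characteristic functions of the sets in $\G$. By Theorem \ref{KM}, the maps $\varphi\leq_WC$ form a described class.

We apply Theorem \ref{maps} to this class, with $A_2:=\prod_{i\in d}X_i$. A map avoids $(A_0,A_1,A_2)$ exactly when it is the characteristic function of a set separating $A_0$ from $A_1$. In (b), the condition on $\bS_2$ holds automatically.\eop

\head{Proof of Corollary \ref{bqo}.} We apply Theorem \ref{maps} to the class given by Theorem \ref{KM}, and to $A_q:=\{x\mid\varphi(x)\not\leq q\}$. A map $\psi$ avoids $(A_q)$ exactly when $\varphi\leq\psi$ pointwise.\eop

\head{Proof of Corollary \ref{rect}.} By Lemma \ref{ref}.(a), the $\pot(\Sg1)$ sets are the countable unions of $\Sg{\xi_0}\times\Sg{\xi_1}$ sets. So Theorem \ref{sets} applies.\eop

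\head{Proof of Corollary \ref{col}.} Call $D\subseteq X$ \emph{discrete} if $A\cap D^2=\emptyset$. By the reduction property, (a) means that $X$ is covered by countably many discrete $\Sg\xi$ sets. Equivalently, the diagonal of $X$ is separable from $A$ by a countable union of $\Sg\xi\times\Sg\xi$ sets.

\pt Let $\bS_0,\bS_1\subseteq Z_0\times Z_1$ be the sets constructed for Corollary \ref{rect} with $\xi_0=\xi_1=\xi$. We equip the disjoint union $Z$ of $Z_0$ and $Z_1$ with the ultrametric $\delta_0$ which extends their metrics and puts them at distance $1$. Let $\delta$ be the supremum of the pseudo-ultrametrics on $Z$ which are at most $\delta_0$ and vanish on $\bS_0$. Let $\mathbb X$ be the completion of the metric space associated with $\delta$, and $j:Z\to\mathbb X$ be the canonical map. Then $\mathbb X$ is a $0$-dimensional Polish space, and $\mathbb A:=(j\times j)[\bS_1]$ is analytic.

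If $\mathbb X$ were covered by discrete $\Sg\xi$ sets $D_n$, then the union of the rectangles $(Z_0\cap j^{-1}(D_n))\times(Z_1\cap j^{-1}(D_n))$ would separate $\bS_0$ from $\bS_1$, which is impossible. So (a) and (b) cannot both hold.

\pt Assume that (a) fails. We may assume that $A$ misses the diagonal, since otherwise a constant map witnesses (b). Suppose first that $X$ is $0$-dimensional, and fix a complete ultrametric on it. The Remark above gives a $1$-Lipschitz map $f:Z\to X$ such that $f\times f$ sends $\bS_0$ into the diagonal and $\bS_1$ into $A$. The pull-back of the metric of $X$ under $f$ is then at most $\delta$. So $f=\bar f\circ j$ for a $1$-Lipschitz map $\bar f:\mathbb X\to X$, which witnesses (b).

\pt If $X$ is arbitrary and $\xi\geq2$, let $h:\Baire\to X$ be a continuous open surjection (7.14 in [K]). It is enough to see that (a) also fails for $(h\times h)^{-1}(A)$. We use a known category argument (see [SR]). For $D\subseteq\Baire$ Borel and $N\subseteq\Baire$ open, let $D^N$ be the set of $x\in X$ such that $D\cap N\cap h^{-1}(\{x\})$ is non-meager in $h^{-1}(\{x\})$.

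If $D$ is open, then $D^N=h[D\cap N]$. If $D=\bigcup_n\neg D_n$, then $D^N$ is the union of the sets $h[N']\setminus D_n^{N'}$, for $n\in\omega$ and $N'\subseteq N$ basic. By induction, $D^N$ is $\Sg\xi$ if $D$ is. So the operation $D\mapsto D^{\Baire}$ turns a countable cover of $\Baire$ by discrete $\Sg\xi$ sets into such a cover of $X$.\eop

\section{Compactness complements}

We prove the last assertion of Theorem \ref{maps}, which gives that of Theorem \ref{sets}. So let all the $\xi_i$ equal $\omega_1$. There is nothing to prove if $d=\omega$, so we assume that $2\leq d<\omega$. We replace the trees of Section 3 with a variant of the finitely branching tree of [L1], and argue as in the proofs of the $\mathbb G_0$-dichotomy (see [Mi]). Let $(S_q)$ be a good test for $\G$.

\head{Notation.} We define finite sets $T_n\subseteq(d^n)^d$, together with $h^n\in T_n$ and $\lambda_n\in\Lambda$. If $h\in(d^n)^d$ and $v\in d^{<\omega}$, then $hv:=(h_i\cat v)_{i\in d}$. The set $T_0$ has one element, and
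$$T_{n+1}:=\{hj\mid h\in T_n\wedge j\in d\}\cup\{h^{n+}\},\quad\mbox{where }h^{n+}:=(h^n_i\cat i)_{i\in d}.$$
By a simple bookkeeping we ensure that, for all $k$, $h\in T_k$ and $\lambda\in\Lambda$, there is $n\geq k$ with $h^n=h0^{n-k}$ and $\lambda_n=\lambda$.

Let $T$ be the compact set of $a\in(d^\omega)^d$ with $a|n\in T_n$ for all $n$. For $a\in T$, define $z(a)\in K$ by $z(a)(n):=\lambda_n$ if $a|(n+1)=h^{n+}$, and $z(a)(n):=*$ otherwise. The sets
$$\bS_q:=\{a\in T\mid z(a)\in S_q\}$$
are Borel and pairwise disjoint.

\head{End of the proof of Theorem \ref{maps}.} We first show that no $\pot(\G)$ map avoids $(\bS_q)$, so that (a) and (b) cannot both hold. Let the $\sigma_i$ be $\omega_1$-refinements of $d^\omega$. There are dense open sets $G_k\subseteq d^\omega$ such that each $\sigma_i$ agrees with the usual topology on $\bigcap_kG_k$.

Given $y\in K$, we build $a\in T$ in stages. At stage $k$ we have some $h\in\bigcup_nT_n$. We extend it to $hv$, with $N_{h_i\cat v}\subseteq G_k$ for all $i\in d$. We then add zeros until we reach some $h^n$ with $\lambda_n=y(k)$, and pass to $h^{n+}$. The choices at stage $k$ depend only on $y|(k+1)$. So $y\mapsto a$ is continuous into $\prod_{i\in d}(d^\omega,\sigma_i)$. As $z(a)$ is of the form $y[m]$, this map sends $S_q$ into $\bS_q$. We conclude as in Corollary \ref{hard}.

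\pt Assume now that (a) fails. As in Section 6 we get a rich map $\Phi$ with $\Phi[E\times S_q]\subseteq A_q$, and we use the notation of Section 4.1. We will choose a word $w_h\in\Lambda^{<\omega}$ for each $h\in\bigcup_nT_n$. An \emph{$n$-configuration} consists of points $x_{i,s}\in X_i$, for $i\in d$ and $s\in d^n$, and points $e_h\in E^*$, for $h\in T_n$, such that
$$\Phi_i(e_h,w_h*^\omega)=x_{i,h_i}\quad\mbox{for all }h\in T_n\mbox{ and }i\in d.$$
We construct nonempty $\Ana$ sets $C_n$ of $n$-configurations. The projection of $C_n$ on each coordinate will have diameter at most $2^{-n}$. The projections of $C_{n+1}$ on $x_{i,s}$ and on $e_h$ will be contained in those of $C_n$ on $x_{i,s|n}$ and on $e_{h|n}$, respectively.

We start with the empty word, and let $C_0$ be the set of all $0$-configurations. Given $C_n$, let $V$ be its projection on $e_{h^n}$, and $H_i$ be its projection on $x_{i,h^n_i}$. The $H_i$ are simple since $\xi_i=\omega_1$. So Lemma \ref{move} gives $e\in V$ and $m\in\omega$ such that $\Phi_i(e,w*^\omega)\in H_i$ for all $i\in d$, where $w:=w_{h^n}*^m\lambda_n$. We set $w_{h^{n+}}:=w$ and $w_{hj}:=w_h*$.

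For each $j\in d$, choose a configuration $(x^j,e^j)\in C_n$ with $x^j_{j,h^n_j}=\Phi_j(e,w*^\omega)$. The formulas
$$x_{i,s\cat j}:=x^j_{i,s},\qquad e_{hj}:=e^j_h,\qquad e_{h^{n+}}:=e$$
define an $(n+1)$-configuration whose coordinates lie in the required projections of $C_n$. The set of all such configurations is $\Ana$, and we intersect it with a small basic open set to get $C_{n+1}$.

\pt For $b\in d^\omega$, the projections of $C_n$ on $x_{i,b|n}$ converge to a point $f_i(b)$, and $f_i$ is continuous. For $a\in T$, the projections of $C_n$ on $e_{a|n}$ converge to a point $e(a)\in E$, and $\bigcup_nw_{a|n}$ is of the form $z(a)[m]$. The continuity of $\Phi$ gives $(f_i(a_i))_{i\in d}=\Phi(e(a),z(a)[m])$. This point is in $A_q$ if $a\in\bS_q$, so (b) holds.\eop

\section{References}

{\parindent0pt\parskip2pt

[D-SR] G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

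[Du] J. Duparc, Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite rank, {\it J. Symbolic Logic} 66 (2001), 56--86

[G-L-T-Z] N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

[K] A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

[K-S-T] A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1--44

[Ki-Mo] T. Kihara and A. Montalb\'an, On the structure of the Wadge degrees of bqo-valued Borel functions, {\it Trans. Amer. Math. Soc.} 371 (2019), 7885--7923; arXiv:1705.07802

[Ki-Sa] T. Kihara and K. Sasaki, A syntactic approach to Borel functions: some extensions of Louveau's theorem, arXiv:2103.02950

[L1] D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221 (2013); we use the numbering of the 2010 preprint

[L2] D. Lecomte, Baire class one colorings and a dichotomy for countable unions of $F_\sigma$ rectangles, arXiv:1004.2172

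[L3] D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

[L-Z1] D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345--2373; arXiv:1104.4860

[L-Z2] D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66--84; arXiv:1308.4540

[Lo1] A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363--378

[Lo2] A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, {\it Ast\'erisque} 78 (1980)

[Lo-SR1] A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431--467

[Lo-SR2] A. Louveau and J. Saint Raymond, The strength of Borel Wadge determinacy, {\it Cabal Seminar 81--85, Lecture Notes in Math.} 1333 (1988), 1--30

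[M] Y. N. Moschovakis, {\it Descriptive set theory}, North-Holland, 1980

[Mi] B. D. Miller, The graph-theoretic approach to descriptive set theory, {\it Bull. Symbolic Logic} 18 (2012), 554--575

[Mo] A. Montalb\'an, Priority arguments via true stages, {\it J. Symbolic Logic} 79 (2014), 1315--1335

[SR] J. Saint Raymond, Preservation of the Borel class under countable-compact-covering mappings, {\it Topology Appl.} 154 (2007), 1714--1725

[St] J. R. Steel, Forcing with tagged trees, {\it Ann. Math. Logic} 15 (1978), 55--74

}

\end{document}
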